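\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\DeclareMathOperator{\mldegree}{MLdegree}
\DeclareMathOperator{\Eu}{Eu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}
\title{Maximum likelihood geometry\\ of latent class models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A latent class model is a mixture of independence models, and its maximum likelihood degree counts the complex critical points of its likelihood function. We give a formula for this number for every model with two classes, that is, for the secant variety of every Segre--Veronese variety. The formula is in terms of numbers of regions of toric and hyperplane arrangements. It shows that $2\times2\times2\times2$ tensors of border rank $\leq 2$ have ML degree $1869$, and it yields closed forms for mixtures of two binomial distributions and for $2\times2\times2\times n$ tables. We then use data with sampling zeros to show that, for any number of classes and sufficiently many variables, the number of local maxima of the likelihood can be as large as a fixed power of the ML degree. In particular, two classes and $k$ binary variables allow $2^{\Theta(k^2)}$ local maxima.
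\end{abstract}

\section{Introduction}

Fitting a latent class model $\cM$ to a contingency table $u$ means maximizing the likelihood $l_u=\prod p_\alpha^{u_\alpha}$ over a set of low rank tensors. This function can have several local maxima \cite{FHRZ07}. Algebraic statistics measures the difficulty by the \emph{ML degree} \cite{CHKS06,HKS05}, and latent class models have been a main test case from the start. Ho\c{s}ten, Khetan, and Sturmfels \cite{HKS05} found ML degree $12$ for a mixture of two coins tossed four times. Two-way tables were studied in \cite{HRS14,DR14}, and Rodriguez and Wang \cite{RW17} determined the ML degree of matrices of rank two.

Much less is known for three or more variables. Gross and Rodriguez \cite{GR14} used data zeros to obtain the lower bound $52$ for $2\times2\times2\times2$ tensors of border rank $\leq2$, and left the exact value open. Sturmfels and Telen \cite{ST21} computed several symmetric cases numerically, and Allman et al.\ \cite{ABE19} solved the estimation problem for $2\times2\times2$ tables with two classes. To our knowledge no general formula has been proposed. In this paper, we determine the ML degree of all models with two classes, and we compare the ML degree with the number of local maxima for any number of classes.

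We use the setting of \cite{LSX09}. There are $k$ groups of random variables, and group $i$ consists of $d_i\geq1$ identically distributed variables with $n_i\geq2$ states. We call $(n,d)$ the \emph{format}, and we assume that $|d|=\sum d_i\geq2$. The independence model has as its closure the Segre--Veronese variety $V$ of tensors $\theta^{\otimes d}=\theta_1^{\otimes d_1}\otimes\cdots\otimes\theta_k^{\otimes d_k}$ with $\theta_i\in\C^{n_i}$. A \emph{cell} is a tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\alpha_i\in\mathbb{Z}_{\geq0}^{n_i}$ and $|\alpha_i|=d_i$. The corresponding entry of $\theta^{\otimes d}$ is $p_\alpha=\theta^\alpha$. Ordinary $k$-way tables are the case $d=(1,\dots,1)$.

The \emph{latent class model} $\cM$ with $r$ classes consists of the convex combinations of $r$ distributions in $V$. Its Zariski closure $X$ is the $r$th secant variety of $V$. Let $p_+$ be the sum of all entries of the tensor $p$, and let $\cH$ be the zero set of $p_+\prod p_\alpha$. Then $\mldegree(X)$ is the number of critical points of $L_u=l_u/p_+^{u_+}$ on $X_{reg}\setminus\cH$ for generic $u$.

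\begin{defn}\textbf{[Modes]}
A \emph{mode} is a critical point of $L_u$ on $X_{reg}\setminus\cH$ that lies in $\cM$ and is a strict local maximum of $l_u$ on $\cM$.
\end{defn}

Our main result, Theorem \ref{thm:main}, is a formula for $\mldegree(X)$ when $r=2$, valid in every format. For a mixture of two coins tossed $d\geq3$ times it reads
\[
\mldegree(X)=\frac d2\Bigl(1+\sum_{j=1}^d\varphi(j)(d+1-j)\Bigr)-5d+4,
\]
where $\varphi$ is Euler's totient function. For the tensors of Gross and Rodriguez it gives $1869$.

One may ask whether numbers this large say anything about $\cM$ itself. Theorem \ref{thm:modes} shows that they do. For $k$ variables with $n$ states and $r$ classes, where $k\geq5\lceil\log_nr\rceil$, both the ML degree and the largest number of modes for generic data are $n^{\Theta(rnk^2)}$, with absolute constants.

The paper is arranged as follows. In Section 2, we compute the local Euler obstruction of the secant variety at every point. In Section 3, we reduce the remaining Euler characteristics to arrangements and prove the formula. In Section 4, we construct data with many modes. In Section 5, we evaluate the formula for binomial mixtures and for tensors.

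\section{Secant varieties and ML degree}

In Sections 2 and 3 we take $r=2$. We write $Z^\circ=Z\setminus\cH$, and $\int$ denotes the integral of a constructible function with respect to the Euler characteristic $\chi$. Such integrals are additive and can be computed fiber by fiber.

Huh \cite{Huh13} showed that the ML degree of a smooth very affine variety is its signed Euler characteristic. For singular varieties, the theorem of Franecki and Kapranov \cite{FK00} gives
\begin{equation}\label{eq:FK}
\mldegree(X)=(-1)^{\dim X}\int_{X^\circ}\Eu_X,
\end{equation}
where $\Eu_X$ is the local Euler obstruction. This is also the starting point of \cite{RW17}. The function $\Eu_X$ is a local invariant, equals $1$ at regular points, and is unchanged by taking a product with a smooth variety. If $K$ is the affine cone over a projective variety $Y$ and $H$ is a general hyperplane, then \cite{BLS00} gives
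\begin{equation}\label{eq:cone}
\Eu_K(0)=\int_{Y\setminus H}\Eu_Y.
\end{equation}

\begin{notation}
We put $m_i=n_i-1$, $N=\sum m_i=\dim V$, and $I=\{i:d_i=1\}$. The $|d|$ tensor factors are called \emph{slots}. A slot is \emph{active} for $p\in X$ if the flattening of $p$ along that slot has rank two. The group $\prod GL(n_i)$ acts on $X$, and it is transitive on $V$.
\end{notation}

\begin{defn}\textbf{[Matrix types]}
A \emph{matrix type} $J$ is a set of groups with exactly two slots in total. We put $M_J=N-\sum_{i\in J}m_i$ and
\[
(f_J,g_J)=\begin{cases}(3,\ \min(m_i,m_j))&\text{if }J=\{i,j\}\subseteq I,\\ (2,\ m_i\bmod 2)&\text{if }J=\{i\}\text{ and }d_i=2.\end{cases}
\]
We let $X_J\subset X$ be the orbit of tensors that are the product of a rank two matrix in the slots of $J$ and a rank one tensor in the other slots.
\end{defn}

We compare $\Eu_X$ with a function that counts secants and tangents. For a tensor $p$ representing a point of $X$, let
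\[
F(p)=\tfrac12\,\chi\{(A,B):A+B=p\}+\chi\{x\in V:p\in T_xV\},
\]
where $A$ and $B$ range over the nonzero tensors in the cone over $V$.

\begin{prop}\label{prop:F}
The variety $X$ is the disjoint union of $V$, the sets $X_J$, and the set of points with at least three active slots. On these sets $F$ takes the values $\frac12+\sum_{i\in I}m_i$, $f_J$, and $1$, respectively. If $|d|\geq3$, then $\dim X=2N+1$.
\end{prop}

\begin{proof}
Since $V$ is smooth, each $p\in X$ is a sum $A+B$ or a tangent vector at some $x$. Let $R$ be the set of slots in which $A$ and $B$ differ projectively, or in which $x$ is moved. It is a union of groups. If $|R|\leq1$, then $p\in V$. Otherwise $R$ is the set of active slots, and the vectors used in any slot span the column space of that flattening. This gives the decomposition.

Suppose $|R|\geq3$. Contracting $p$ along an active slot gives a line that is secant or tangent to the Segre variety of the other slots, and is not contained in it. The Segre variety is cut out by quadrics, so the line meets it in a scheme of length exactly two. In the secant case this scheme determines $\{A,B\}$. In the tangent case the schemes for two different slots determine $x$. The two cases exclude each other, so $F(p)=1$. The dimension follows as well.

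For $p\in X_{\{i,j\}}$ we may assume that $p$ is an invertible $2\times2$ matrix. The pairs $(A,B)$ correspond to ordered pairs of distinct points of $\PP^1$, and the points $x$ form a smooth conic. Hence $F(p)=1+2$. For $p\in X_{\{i\}}$, the point $p$ lies off a plane conic. The pairs correspond to the conic minus the two points of tangency, so $F(p)=0+2$.

Let $p\in V$. The pairs with $R=\emptyset$ form $\C\setminus\{0,1\}$. The other pairs form, for each $i\in I$, the complement of a line in $\C^{n_i}$, which has $\chi=0$. The points $x$ form a union of spaces $\PP^{m_i}$, $i\in I$, joined at $p$. Hence $F(p)=-\frac12+1+\sum_{i\in I}m_i$.
\end{proof}

Next we describe $X$ near the point $o\in V$ with all $\theta_i=(1,0,\dots,0)$. Deleting the first entry of each $\alpha_i$, we index the coordinates by $\Gamma=\{\gamma\in\prod\mathbb{Z}_{\geq0}^{m_i}:|\gamma_i|\leq d_i\}$. In the chart $p_0=1$, the variety $V$ consists of the points $(w^\gamma)$ with $w\in\C^N$. Let $Y$ be the projective toric variety parameterized by the monomials $w^\gamma$ with $\gamma\in\Gamma$ and $|\gamma|\geq2$.

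The next lemma, and the resulting description of the singular locus, are due to Micha{\l}ek, Oeding, and Zwiernik \cite{MOZ15} for Segre varieties and to \cite{MPS18,KMZ20} in general. We include a proof because we need the coordinates.

\begin{lemma}\label{lem:chart}
In the chart $p_0=1$ we have $X\cong\C^N\times K$, where $K$ is the slice on which $p_\gamma=0$ for $|\gamma|=1$. The slice $K$ is isomorphic to the affine cone over $Y$, with vertex $o$.
\end{lemma}

\begin{proof}
The translations of $w$ extend to linear maps that preserve $X$ and translate the coordinates of degree one. This gives the product. A general point of $K$ is
\[
p_\gamma=\lambda((1-\lambda)v)^\gamma+(1-\lambda)(-\lambda v)^\gamma=\kappa_{|\gamma|}v^\gamma .
\]
With $y=\lambda(1-\lambda)$ and $\rho=1-2\lambda$ we have $\kappa_0=1$, $\kappa_1=0$, and $\kappa_l=\rho\kappa_{l-1}+y\kappa_{l-2}$. Hence $\kappa_l=\sum_{j=2}^ly\rho^{j-2}\kappa_{l-j}$ for $l\geq2$. Choose vectors $\gamma(j)\leq\gamma$ of degree $j$, and make the triangular change of coordinates
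\[
z_\gamma=p_\gamma-\sum_{j=2}^{|\gamma|-2}z_{\gamma(j)}\,p_{\gamma-\gamma(j)}.
\]
By induction, $z_\gamma=y\rho^{-2}(\rho v)^\gamma$, which parameterizes the cone.
\end{proof}

Let $g$ be the Euler characteristic of the complement of a general hyperplane in $V$. Applying \cite{Kho78} to each torus orbit gives
\[
g=\sum_{0\leq b\leq m}(-1)^{|b|}\,|b|!\,\prod_{i=1}^k\binom{n_i}{b_i+1}\frac{d_i^{b_i}}{b_i!}.
\]
Put $\epsilon=1$ if $N$ is odd and $2m_i\leq N$ for all $i\in I$, and $\epsilon=0$ otherwise. We define
\begin{equation}\label{eq:Psi}
\Psi=g-1+3\epsilon+\sum_{i\in I}\min(m_i,N-m_i),\qquad e_J=\max(f_J-M_J,0).
\end{equation}

\begin{prop}\label{prop:Eu}
If $|d|\geq3$, the Euler obstruction has the following values.
\begin{enumerate}
\item At points with at least three active slots, $\Eu_X=1$.
\item On $X_J$, $\Eu_X=f_J-e_J$.
\item On $V$, $\Eu_X=\Psi-\sum_Je_Jg_J$.
\end{enumerate}
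If $|d|=2$, there is one matrix type $J$, and $\Eu_X$ equals $1$ on $X_J$ and $g_J$ on $V$.
\end{prop}

\begin{proof}
At a point of $K\cap X_J$, the rank one factors are those of $o$, and the matrix is the direct sum of $(1)$ and a rank one matrix. At such a point $z_\gamma=p_\gamma$ for all $|\gamma|\geq2$. Thus $K\cap X_J$ is the punctured cone over a subvariety $Y_J\subseteq Y$, which is $\PP^{m_i-1}\times\PP^{m_j-1}$ or the quadratic Veronese image of $\PP^{m_i-1}$. In both cases $\chi(Y_J\setminus H)=g_J$. If $|d|=2$, then $Y=Y_J$, and the claim follows from \eqref{eq:cone}. From now on $|d|\geq3$.

For (1), let $|\gamma|\geq3$. The semigroup generated by $\Gamma-\gamma$ is generated by the steps that change the state of one slot, and these steps lead to points of degree at least two. So the linear projection $\pi:V\dashrightarrow Y$ is an isomorphism from $\{p_\gamma\neq0\}$ to $\{z_\gamma\neq0\}$. In particular, the union $Y'$ of these open subsets of $Y$ is smooth. A point with at least three active slots lies in the orbit of the secant point $(\kappa_{|\gamma|}v^\gamma)$ with $\lambda=1/3$, or of the tangent point $((1-|\gamma|)v^\gamma)$, where $v_i\neq0$ exactly for the active groups. Both are in $K$ and have $z_\gamma=p_\gamma\neq0$ for some $\gamma$ of degree three. Hence they are regular points of $X$.

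For (2), let $J=\{i,j\}$ and consider the chart of $Y$ in which the monomial $w_{i1}w_{j1}$ is nonzero. Its coordinate ring is generated by the ratios $w_{ia}/w_{i1}$ and $w_{jb}/w_{j1}$, together with $w'$, $w'/w_{i1}$, $w'/w_{j1}$ for each of the $M_J$ coordinates $w'$ outside $J$. For $J=\{i\}$ and the monomial $w_{i1}^2$, the generators are $w_{ia}/w_{i1}$, $w'$, and $w'/w_{i1}$. So the chart is the product of an affine space and the cone of $f_J\times M_J$ matrices of rank at most one, and $Y_J$ corresponds to the zero matrix. By \eqref{eq:cone}, the Euler obstruction there is $\min(f_J,M_J)=f_J-e_J$.

For (3), let $\bar F$ be the function on $Y$ that equals $f_J$ on $Y_J$ and $1$ elsewhere. By \eqref{eq:cone} and parts (1) and (2), it suffices to show that $\int_{Y\setminus H}\bar F=\Psi$. We claim that $\bar F$ is the total Euler characteristic of the fibers of the following maps to $Y$, each taken outside its base locus:
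\begin{itemize}
\item the projection $\pi$;
\item the map $q$ on $\PP^{N-1}$ with $z_\gamma=w^\gamma$ for $|\gamma|=2$ and $z_\gamma=0$ otherwise;
\item for $i\in I$, the embedding $\sigma_i:(w_i,w')\mapsto w_i\otimes w'$ of $\PP^{m_i-1}\times\PP^{N-m_i-1}$ into the coordinates of degree two.
\end{itemize}
The map $\pi$ sends the points differing from $o$ in at least three slots bijectively to $Y'$. It sends those differing in exactly two slots onto the $Y_J$, with affine spaces as fibers. A point of $Y\setminus Y'$ is the limit of $q(w(t))$ along an arc in $\PP^{N-1}$. Either this limit is $q(w(0))$, or $w(0)$ is supported in one group $i\in I$ and the limit lies in the image of $\sigma_i$. If the support of $w$ involves at least three slots, then $q(w)$ determines $w$ up to scale and lies in no $Y_J$ and in no image of a $\sigma_i$. The remaining $w$ map onto the $Y_J$, with fiber $\C^*$ for $J=\{i,j\}$ and a point for $J=\{i\}$. The images of $\sigma_i$ and $\sigma_j$ meet exactly in $Y_{\{i,j\}}$, and the image of $\sigma_i$ misses $Y_J$ when $i\notin J$. The totals are therefore $1+0+2$ on $Y_{\{i,j\}}$, $1+1$ on $Y_{\{i\}}$, and $1$ elsewhere, as claimed.

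The hyperplane $H$ pulls back to a general linear form $h$ vanishing on $T_oV$. Writing $h^{(2)}$ for its quadratic part at $o$, we obtain
\[
\int_{Y\setminus H}\bar F=\chi(V\setminus\{h=0\})+\chi(\PP^{N-1}\setminus\{h^{(2)}=0\})+\sum_{i\in I}\min(m_i,N-m_i).
\]
The second term is $1$ if $h^{(2)}$ has odd rank and $0$ otherwise.

Suppose $2m_i\leq N$ for all $i\in I$. Then the dual variety of $V$ is a hypersurface \cite[Chapter 1, \S5]{GKZ94}, so $\{h=0\}$ has a single singular point, which is a node. The first term is $g-(-1)^N$ and $h^{(2)}$ has rank $N$. The first two terms add up to $g-1+3\epsilon$.

Suppose instead that $m_i>N-m_i$ for some $i\in I$. Write $V=\PP^{m_i}\times V'$ and $h=\sum_j\theta_{ij}h_j$. The $m_i$ forms $h_2,\dots,h_{n_i}$ on $V'$ are general among those vanishing at the image of $o$, so this image is the only common zero of the $h_j$. Over any other point of $V'$, the complement of $\{h=0\}$ is an affine space. The first term is thus $\chi(V')-1$, while the same argument gives $g=\chi(V')$. The rank of $h^{(2)}$ is $2(N-m_i)$, so the first two terms add up to $g-1$.
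\end{proof}

\begin{example}
For $2\times2\times2$ tables we have $g=2$ and $\Psi=7$. There are three matrix types, each with $e_J=2$ and $g_J=1$. Proposition \ref{prop:Eu} gives $\Eu_X=1$ everywhere, as it must, since $X=\PP^7$.
\end{example}

\section{Toric and hyperplane arrangements}

In this section, we integrate $F$ over $X^\circ$. Whether an entry of $\theta^{\otimes d}+\eta^{\otimes d}$ vanishes depends only on the ratios $\theta_{ij}/\eta_{ij}$, so we fix these ratios and integrate over the remaining scalings first. Related fibrations are used for matrices in \cite{RW17} and for Grassmannians in \cite{Fri26}.

\begin{defn}\textbf{[Region counts]}
For $c\in\mathbb{Z}_{>0}^k$, take unknowns $\zeta,t_{ij}\in\C^*$ and $v_{ij}\in\C$ for $1\leq j\leq c_i$. With $\alpha$ ranging over the cells of the format $(c,d)$, let
\begin{align*}
\cT(c)&=\{(\zeta,t):\ t_{i1}=1,\ \ t_{ij}\neq t_{ij'}\text{ for }j\neq j',\ \ \zeta t^\alpha\neq1\text{ for all }\alpha\},\\
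\cA(c)&=\{v:\ v_{i1}=0,\ \ v_{ij}\neq v_{ij'}\text{ for }j\neq j',\ \ 1+\langle\alpha,v\rangle\neq0\text{ for all }\alpha\}.
\end{align*}
We let $\tau(c)$ be the number of connected components of the part of $\cT(c)$ where all coordinates have modulus one. We let $\beta(c)$ be the number of bounded components of the real part of $\cA(c)$.
\end{defn}

Both arrangements are essential. By \cite{ERS09,Moc12} and \cite{Zas75},
\begin{equation}\label{eq:regions}
\chi(\cT(c))=(-1)^{|c|-k+1}\tau(c),\qquad\chi(\cA(c))=(-1)^{|c|-k}\beta(c).
\end{equation}
These references also express $\tau(c)$ and $\beta(c)$ as finite sums that involve only ranks and minors of integer matrices.

\begin{notation}
Let $C=c_1\cdots c_k$, let $\mathbf e_i$ be the $i$th unit vector, and let braces denote Stirling numbers of the second kind. For $a\in\{0,1,2\}^k$ we put
\[
S(c,a)=\prod_{i=1}^k\frac{(c_i+a_i)!}{c_i!}\stir{n_i}{c_i+a_i},\qquad
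W(c,a)=C\Bigl(\sum_{i=1}^k\frac{d_i(c_i+a_i-1)}{c_i}-1\Bigr).
\]
Thus $S(c,a)$ counts the ways to split the states of each group $i$ into $c_i$ unlabeled and $a_i$ labeled nonempty blocks. We define
\begin{align*}
P(c)={}&S(c,0)(W(c,0)+2)+2\sum_{0\neq a\in\{0,1\}^k}S(c,a)(W(c,a)+1)\\
&+\sum_{i\in I}S(c,2\mathbf e_i)W(c,2\mathbf e_i),\\
Q(c)={}&S(c,0)\Bigl(C-\sum_{i\in I}(c_i-1)\Bigr)+\sum_{i\in I}S(c,\mathbf e_i)(C-c_i+1),\\
\Phi={}&(-1)^N\Bigl[\,\sum_{1\leq c\leq n}(-1)^{|c|-k}\bigl(\beta(c)Q(c)-\tfrac12\tau(c)P(c)\bigr)-\tfrac12-\sum_{i\in I}m_i\Bigr]\\
&+\sum_{i\in I}(-1)^{m_i}(2^{m_i}-1).
\end{align*}
We write $\Phi_J$ for the value of $\Phi$ on the format consisting of the groups in $J$ alone.
\end{notation}

\begin{lemma}\label{lem:scal}
Let $t_1,\dots,t_l,s\in\PP^1$, with $l\geq1$, have representatives $\tilde t_j,\tilde s\in\C^2$. Then
\[
\chi\Bigl\{b\in(\C^*)^l:\sum b_j\tilde t_j=\tilde s\Bigr\}=(-1)^l\bigl(|\{t_1,\dots,t_l,s\}|-2\bigr).
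\]
\end{lemma}

\begin{proof}
By inclusion--exclusion, the left side is the sum of $(-1)^{l-|R|}$ over the subsets $R\subseteq\{1,\dots,l\}$ for which $\tilde s$ is in the span of $\{\tilde t_j:j\in R\}$. The sum over all subsets is zero. The omitted subsets are $\emptyset$, which contributes $(-1)^l$, and the nonempty sets on which $t_j$ has a constant value other than $s$. The latter contribute $-(-1)^l$ for each such value.
\end{proof}

\begin{prop}\label{prop:Phi}
We have $\int_{X^\circ\setminus V^\circ}F=\Phi$.
\end{prop}

\begin{proof}
\emph{Secants.} Let $Z_1$ be the set of pairs $(A,B)$ with $A+B\notin\cH$, up to a common scalar. Write $(A,B)=(\zeta\theta^{\otimes d},\eta^{\otimes d})$. The columns $(\theta_{ij},\eta_{ij})$ and their sums $(\theta_{i+},\eta_{i+})$ are nonzero, since otherwise some $p_\alpha$ or $p_+$ would vanish. So we have points $t_{ij}=\theta_{ij}/\eta_{ij}$ and $s_i=\theta_{i+}/\eta_{i+}$ of $\PP^1$. Suppose that $T_i=\{t_{i1},\dots,t_{in_i}\}$ has $c_i$ elements in $\C^*$ and $a_i$ elements in $\{0,\infty\}$. Let $\nu$ be the number of elements of $\{0,\infty\}$ that lie in no $T_i$.

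A cell with the value $0$ in one slot and $\infty$ in another has $p_\alpha=0$. This leaves three cases:
\begin{itemize}
\item $\nu=2$ and $a=0$;
\item $\nu=1$ and $0\neq a\in\{0,1\}^k$, with two choices for the value that occurs;
\item $\nu=0$ and $a=2\mathbf e_i$ for some $i\in I$.
\end{itemize}
In these cases the cells that involve $0$ or $\infty$ are automatically nonzero.

Assume first that all $c_i\geq1$, and fix one of the $S(c,a)$ partitions of the states by value. Rescale each $\theta_i$, adjusting $\zeta$, so that its first value in $\C^*$ is $1$. The conditions $p_\alpha\neq0$ then say that $-\zeta$ and the distinct values in $\C^*$ form a point of $\cT(c)$. The fiber over this point consists of the scalings of the columns, up to one common factor for each group. By Lemma \ref{lem:scal}, its Euler characteristic is
\[
(-1)^{|n|}\int_{\{s\,:\,p_+\neq0\}}\prod_{i=1}^k\omega_i(s_i),\qquad\text{where }\omega_i=(c_i+a_i-1)-\mathbf 1_{T_i}.
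\]
The domain of integration is the disjoint union of
\[
(\C^*)^k\setminus\{\zeta s^d=-1\},\qquad\C^k\setminus(\C^*)^k,\qquad(\PP^1\setminus\{0\})^k\setminus(\C^*)^k.
\]
We have $\int_{\C^*}\omega_i=-c_i$. Also, $\int_\C\omega_i$ is $0$ if $\infty\in T_i$ and $-1$ otherwise, and similarly for $\PP^1\setminus\{0\}$. So $(\C^*)^k$ contributes $(-1)^kC$, and the last two sets together contribute $(-1)^k(\nu-2C)$.

To integrate over the hypersurface $\zeta s^d=-1$, expand $\prod\omega_i$. Each term confines some $s_i$ to $T_i$ and leaves the others free. If none is free, the support is empty, because $\zeta t^\alpha\neq-1$. If at least two are free, it is a disjoint union of tori of positive dimension, with $\chi=0$. If only $s_i$ is free, it consists of $d_i\prod_{j\neq i}c_j$ points. The integral over the hypersurface is therefore $(-1)^{k-1}(W(c,a)+C)$. Altogether, every fiber has Euler characteristic $(-1)^N(W(c,a)+\nu)$.

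Now suppose that $c_i=0$. Since $\theta_i$ and $\eta_i$ are nonzero, we have $a=2\mathbf e_i$, and there are $2^{n_i}-2$ ways to assign $0$ and $\infty$ to the states. Normalize the other groups as before, and rescale $\theta_i$ so that $\zeta=1$. The same computation gives $(-1)^N\prod_{j\neq i}c_j$ for the fiber. The values in group $j$ only need to be distinct, so they vary in a space with $\chi=(-1)^{c_j-1}(c_j-1)!$. Since $\sum_l(-1)^{l-1}l!\stir{n_j}{l}=(-1)^{m_j}$, these pairs contribute $(-1)^{m_i}(2^{n_i}-2)$. Hence
\[
\chi(Z_1)=(-1)^N\sum_c\chi(\cT(c))P(c)+\sum_{i\in I}(-1)^{m_i}(2^{n_i}-2).
\]

\emph{Tangents.} Let $Z_2$ be the set of pairs $(x,p)$ with $p\in T_xV\setminus\cH$. Write $x=\eta^{\otimes d}$ and $p=v_0\eta^{\otimes d}+\frac{d}{dt}(\eta+t\theta)^{\otimes d}|_{t=0}$. As before, $v_{ij}=\theta_{ij}/\eta_{ij}$ and $s_i=\theta_{i+}/\eta_{i+}$ are points of $\PP^1$. Let $T_i$ now be the set of the $v_{ij}$, with $c_i\geq1$ finite and $a_i$ infinite elements. A cell with $\infty$ in two slots vanishes, and a cell with $\infty$ in exactly one slot does not. So $a=0$, or $a=\mathbf e_i$ with $i\in I$. For the other cells, $p_\alpha=\eta^\alpha(v_0+\langle\alpha,v\rangle)$.

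Adding a multiple of $\eta_i$ to $\theta_i$ and adjusting $v_0$, we make the first finite value of each group $0$. Then $v_0\neq0$, and we scale $p$ so that $v_0=1$. The finite values form a point of $\cA(c)$. The fiber again has Euler characteristic $(-1)^{|n|}\int\prod\omega_i$, taken over $p_+\neq0$. This condition now means that either $s\in\C^k$ and $1+\sum d_is_i\neq0$, or exactly one $s_i$ is $\infty$ and $i\in I$. On the first set, each term with a free coordinate integrates to zero, which leaves $(-1)^kC$. The set with $s_i=\infty$ contributes $(c_i-1)\prod_{j\neq i}\int_\C\omega_j$. Hence
\[
\chi(Z_2)=(-1)^N\sum_c\chi(\cA(c))Q(c).
\]

By definition, $\int_{X^\circ}F=\frac12\chi(Z_1)+\chi(Z_2)$. The set $V^\circ$ is the product of the complements of $m_i+2$ general hyperplanes in $\PP^{m_i}$, so $\chi(V^\circ)=(-1)^N$. The claim follows from \eqref{eq:regions} and the value of $F$ on $V$.
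\end{proof}

We can now state the formula. Recall that $\Psi$ and $e_J$ are given by \eqref{eq:Psi}.

\begin{thm}\label{thm:main}{\em\textbf{[ML degree for two classes]}}
Let $X$ be the secant variety of the Segre--Veronese variety of any format $(n,d)$. If $|d|\geq3$, then
\[
\mldegree(X)=-\Phi-(-1)^N\Psi+\sum_Je_J\Bigl((-1)^{M_J}\frac{\Phi_J}{f_J}+(-1)^Ng_J\Bigr),
\]
where $J$ runs over the matrix types. The last sum is zero whenever $k\geq5$. If $|d|=2$, then $\mldegree(X)=|\Phi/f_J+(-1)^Ng_J|$.
\end{thm}

\begin{proof}
If $|d|=2$, then Propositions \ref{prop:F} and \ref{prop:Phi} give $\chi(X_J^\circ)=\Phi/f_J$, and we apply \eqref{eq:FK} and Proposition \ref{prop:Eu}.

Let $|d|\geq3$. The entries of a tensor product, and their sum, are products of the corresponding quantities for the factors. So $X_J^\circ$ is a product, and the case $|d|=2$ gives $\chi(X_J^\circ)=(-1)^{M_J}\Phi_J/f_J$. By Propositions \ref{prop:F} and \ref{prop:Eu}, we have $\Eu_X=F-\sum e_J\mathbf 1_{X_J}$ outside $V$. Therefore
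\[
\int_{X^\circ}\Eu_X=\Phi-\sum_Je_J\,\chi(X_J^\circ)+(-1)^N\Bigl(\Psi-\sum_Je_Jg_J\Bigr).
\]
Since $\dim X$ is odd, \eqref{eq:FK} gives the formula. If $k\geq5$, then $M_J\geq3$ and $e_J=0$ for all $J$.
\end{proof}

\begin{example}
For $2\times2$, $2\times3$, and $3\times3$ matrices, $\Phi$ equals $-6$, $0$, and $-36$. The last value gives the known ML degree $|-12+2|=10$. For $2\times2\times2$ tables, $\Phi=12$, and we get $-12+7+3\cdot2=1$, the ML degree of $\PP^7$. For $2\times2\times3$ tables, $\Phi=-30$ and $\Psi=7$, and we get $30-7-1+2+2=26$. Here $X$ is the variety of $4\times3$ matrices of rank $\leq2$, so this agrees with \cite{HRS14}.
\end{example}

\section{Sampling zeros and modes}

In this section, we allow any number $r$ of classes and consider $k$-way tables in which each variable has the states $0,\dots,n-1$. The notation is independent of Sections 2 and 3.

We build data with many sampling zeros, for which the likelihood separates to first order into many small problems. Each small problem has a long sequence of local maxima at different scales. Multiplying such sequences is the idea used in \cite{AHW95} for the loss function of a single neuron. Here $\log l_u$ is concave in the parameters of any one variable, so we use the variables in pairs.

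\begin{thm}\label{thm:modes}{\em\textbf{[Number of modes]}}
Let $n,r\geq2$, let $k\geq5\lceil\log_nr\rceil$, and put $E=(r-1)(n-1)k^2$. There is a nonempty open cone of positive data such that, for generic $u$ in this cone,
\[
n^{E/16}\leq\#\{\text{modes of }l_u\}\leq\mldegree(X)\leq n^{4E}.
\]
In particular, some table of positive integers has at least $\mldegree(X)^{1/64}$ modes.
\end{thm}

\begin{proof}
Put $m=\lceil\log_nr\rceil$. We use two standard facts. First, if there are at least $2m+1$ variables, then parameters outside a proper subvariety are determined by their distribution up to permuting the classes \cite[Theorem 4]{AMR09}. In particular, the parameterization is generically an immersion. Second, on the immersion locus outside $\cH$, the pairs consisting of a parameter and a data vector for which it is critical form a vector bundle of total dimension $n^k$. So for generic $u$ these critical points are finite in number and avoid any fixed proper subvariety. The same holds on $X_{reg}\setminus\cH$.

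The upper bound follows from B\'ezout's theorem. For generic $u$, each critical point on $X_{reg}\setminus\cH$ comes from an isolated solution of $D=r-1+rk(n-1)$ equations of degree at most $(k+1)n^k$ in the $D$ parameters. Since $k\geq5$, we have $D\leq1.2\,rk(n-1)$ and $(k+1)n^k\leq n^{1.6k}$. As $r\leq2(r-1)$, the bound $n^{4E}$ follows.

For the lower bound, put $s=\lfloor(k-m)/4\rfloor\geq1$ and $\ell=k-m-2s\geq m+1$. Writing $k-m=4s+\rho$, we have $\rho\leq\frac37(k-m)$ and $k-m\geq\frac45k$. Hence $\ell s=((k-m)^2-\rho^2)/8\geq k^2/16$. We will construct $n^{(r-1)(n-1)\ell s}$ modes.

Call the first $m+\ell$ variables the \emph{base}, and divide the others into $s$ pairs. Let $\xi$ denote the parameters of the base, including the class weights $\pi_0,\dots,\pi_{r-1}$. Let $q_h(y)$ be the joint probability of class $h$ and the base cell $y$, and let $p_\xi=\sum_hq_h$.

\emph{Step 1: the small problem.} Fix distinct words $y_0,\dots,y_{r-1}$ on the first $m$ variables. Read a word on the next $\ell$ variables as the base $n$ expansion of an integer $j$ with $0\leq j<n^\ell$. We define a parameter $\xi^*$ with all $\pi_h=1/r$. In class $h\geq1$, the first word is $y_h$ with probability one, and $j$ is uniform. In class $0$, the probability of $j$ is proportional to $10^{-8j}$, which makes its digits independent, and the first word has a positive product distribution concentrated near $y_0$.

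The vectors $q_h$ are linearly independent. At the cell $(y_h,j)$ with $h\geq1$ only the classes $0$ and $h$ occur, and the ratio $\delta_{hj}=(q_0/q_h)^{1/2}$ satisfies $\delta_{hj}=10^{-4j}\delta_{h0}$. Concentrating class $0$ enough, we get $\sum_{h,j}\delta_{hj}<1/8$. Fix the weights $w_y=1$ at $(y_0,0)$, $w_y=8\delta_{hj}$ at $(y_h,j)$, and $w_y=0$ elsewhere. For $x\in\mathbb{R}_{>0}^r$ and $\omega\in\mathbb{R}^r$, let
\[
G_\xi(x,\omega)=\sum_yw_y\log\Bigl(\sum_hq_h(y)x_h^2\Bigr)-2r\sum_h\pi_hx_h\cosh\omega_h .
\]
The choices of $(j_1,\dots,j_{r-1})$ give $n^{(r-1)\ell}$ disjoint boxes
\[
\tfrac12\leq x_0\leq2,\qquad\delta_{hj_h}\leq x_h\leq100\,\delta_{hj_h}\ \ (h\geq1),\qquad|\omega_h|\leq\tfrac12\ \ (h\geq0).
\]
We claim that the gradient of $G=G_{\xi^*}$ points strictly inward on every facet of every box. This is clear for the facets $\omega_h=\pm\frac12$. For the others, we use $1\leq\cosh\omega_h<1.2$ and
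\begin{align*}
\frac12\frac{\partial G}{\partial x_0}&=\frac1{x_0}+\sum_{h,j}\frac{8\delta_{hj}^3x_0}{\delta_{hj}^2x_0^2+x_h^2}-\cosh\omega_0,\\
\frac12\frac{\partial G}{\partial x_h}&=\sum_j\frac{8\delta_{hj}x_h}{\delta_{hj}^2x_0^2+x_h^2}-\cosh\omega_h.
\end{align*}
The sum in the first line lies strictly between $0$ and $1/x_0$. So that derivative is positive at $x_0=\frac12$ and negative at $x_0=2$. In the second line, at $x_h=\delta_{hj_h}$ the term $j=j_h$ is at least $8/5$. At $x_h=100\,\delta_{hj_h}$, the terms with $j\geq j_h$ are at most $8\delta_{hj}/x_h$ and add up to less than $0.1$. The terms with $j<j_h$ are at most $32x_h/\delta_{hj}$ and add up to less than $0.4$. This proves the claim.

The claim and the independence of the $q_h$ are open conditions on $\xi$. So they also hold at a nearby parameter $\xi_0$ with all entries positive, at which $\xi\mapsto p_\xi$ is an immersion.

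\emph{Step 2: the data.} Let $\varepsilon>0$ be small. Put $u=p_{\xi_0}(y)$ at the cell $(y,0,\dots,0)$. For each pair $t$ and each state $c\neq0$, put $u=\varepsilon w_y$ at the cell that has $y$ in the base, $(c,c)$ in the pair $t$, and $0$ elsewhere. All remaining entries of $u$ are zero.

Write the probabilities of the state $c$ in class $h$, for the two variables of the pair $t$, as $r\varepsilon x_he^{\omega_h}$ and $r\varepsilon x_he^{-\omega_h}$. We use a separate copy $(x^{tc},\omega^{tc})$ of the coordinates for each $(t,c)$. The two kinds of cells above have the probabilities
\[
\sum_hq_h(y)\Bigl(1-2r\varepsilon\sum_{t,c}x_h^{tc}\cosh\omega_h^{tc}+O(\varepsilon^2)\Bigr)
\quad\text{and}\quad
r^2\varepsilon^2\sum_hq_h(y)(x_h^{tc})^2(1+O(\varepsilon)).
\]
Hence, uniformly on compact sets and together with first derivatives,
\[
\log l_u=\text{const}+L(\xi)+\varepsilon\sum_{t,c}\tilde G_\xi(x^{tc},\omega^{tc})+O(\varepsilon^2).
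\]
Here $L(\xi)=\sum_yp_{\xi_0}(y)\log p_\xi(y)$, and $\tilde G_\xi$ is $G_\xi$ with the coefficient $\pi_h$ replaced by $\sum_yq_h(y)p_{\xi_0}(y)/p_\xi(y)$. In particular, $\tilde G_{\xi_0}=G_{\xi_0}$.

\emph{Step 3: the modes.} At $\xi_0$, the function $L$ has zero gradient and negative definite Hessian. Choose a small closed ball $B$ around $\xi_0$ that is disjoint from its images under nontrivial permutations of the classes, and on whose boundary the gradient of $L$ points strictly inward. We may assume that the properties of $\xi_0$ from Step 1 hold throughout $B$, with $\tilde G_\xi$ in place of $G_\xi$.

Taking the product of $B$ with one box for each $(t,c)$ gives $n^{(r-1)(n-1)\ell s}$ disjoint compact sets of positive parameters. Fix $\varepsilon$ so small that the gradient of $\log l_u$ points strictly inward on all their boundary faces. All cell probabilities are positive on these sets, so this remains true for an open cone of positive data near $u$. For such data, each set contains a local maximum in its interior.

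The parameterization is an immersion on these sets. Indeed, the marginal of the base determines $\xi$ to first order. The marginal of the base and one further variable then determines the parameters of that variable, because the $q_h$ are independent. For generic data in the cone, the two facts at the start of the proof show that our local maxima are isolated critical points, are identifiable, and map to critical points on $X_{reg}\setminus\cH$. Their images are distinct by the choice of $B$. Finally, the parameter space is compact, so a distribution in $\cM$ close to such an image has parameters close to one of its $r!$ preimages. Each image is therefore a mode.
\end{proof}

\begin{example}
For two classes and $21$ binary variables we have $m=1$, $s=5$, and $\ell=10$. The proof produces a table with at least $2^{50}$ modes. The counts in this table are enormous, and we make no claim about typical data.
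\end{example}

\section{Applications}

The two subsections below evaluate Theorem \ref{thm:main} for the models mentioned in the introduction.

\subsection{Binomial mixtures}

\begin{corollary}\label{cor:binomial}
The mixture of two binomial distributions with $d\geq3$ trials has ML degree
\[
\frac d2\Bigl(1+\sum_{j=1}^d\varphi(j)(d+1-j)\Bigr)-5d+4,
\]
which is asymptotic to $d^4/(2\pi^2)$.
\end{corollary}

\begin{proof}
Here $k=1$ and $n_1=2$. The fiber of $\cT(2)$ over $t\neq1$ is $\C^*$ with $|\{1,t,\dots,t^d\}|$ points removed. This number is $j$ if $t$ is a root of unity of order $j\leq d$, and it is $d+1$ otherwise. Hence $\tau(2)=d+1+\sum_{j=2}^d\varphi(j)(d+1-j)$, which is the expression in parentheses. We also have
\[
\tau(1)=\beta(1)=1,\quad\beta(2)=d,\quad P(1)=4d+1,\quad P(2)=d,\quad Q(1)=1,\quad Q(2)=2.
\]
So $\Phi=4d-\frac d2\tau(2)$. Moreover, $g=2-d$ and $\Psi=4-d$, and there are no matrix types. The ML degree is $-\Phi+\Psi$. The asymptotic statement follows from $\sum_{j\leq x}\varphi(j)\sim3x^2/\pi^2$.
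\end{proof}

The first values are below. The entry $12$ is the one found in \cite{HKS05}. The number $\tau(2)$ is also the number of factors of length $d$ of Sturmian words \cite{Mig91}.
\[
\begin{array}{rcccccccc}
d:&3&4&5&6&7&8&9&10\\
\tau(2):&8&14&24&36&54&76&104&136\\
\mldegree:&1&12&39&82&158&268&427&634
\end{array}
\]

\subsection{Tensors}

\begin{corollary}\label{cor:tensors}
The variety of $2\times2\times2\times n$ tensors of border rank $\leq2$ has ML degree $1869$ for $n=2$ and $56370$ for $n=3$. For $n\geq4$ its ML degree is
\[
2832\cdot7^n-5808\cdot6^n+1672\cdot5^n+2316\cdot4^n-484\cdot3^n-580\cdot2^n+10.
\]
\end{corollary}

\begin{proof}
Suppose that $j$ of $c_1,c_2,c_3$ equal $2$. Write $(x)_l=x(x-1)\cdots(x-l+1)$, and project $\cT(c)$ to $(t_1,\dots,t_j)\in(\C^*\setminus\{1\})^j$. If the subsets of these numbers have $\mu$ distinct products, then the fiber parameterizes $c_4$ distinct points of $\C^*$ that avoid $\mu$ given points. So it has $\chi=(-\mu)_{c_4}$. In the same way, for $j\geq1$ the space $\cA(c)$ maps to the torus of $\PP^{j-1}$. Its fibers have $\chi=(1-\mu)_{c_4}$, where $\mu$ now counts subset sums. For $j=0$ we have $\beta(c)=(c_4-1)!$. The loci with a given $\mu$ have the following Euler characteristics.
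\[
\begin{array}{lrrrrrrrr}
\mu:&1&2&3&4&5&6&7&8\\ \hline
\text{products, }j=0:&1\\
\text{products, }j=1:&&-1\\
\text{products, }j=2:&&1&-4&4\\
\text{products, }j=3:&&1&8&-10&-72&72&96&-96\\
\text{sums, }j=1:&&1\\
\text{sums, }j=2:&&&2&-2\\
\text{sums, }j=3:&&&&4&12&-24&-16&24
\end{array}
\]
We justify the rows with $j=3$; the others are immediate. A coincidence of products is a relation $t_a=t_b^{\pm1}$ or $t_1t_2^{\pm1}t_3^{\pm1}=1$. Up to permuting and inverting coordinates, the loci are as follows. The last column is the number of copies times the Euler characteristic.
\[
\begin{array}{lll}
\mu=2:&(-1,-1,-1)&1\\
\mu=3:&(t,t,t),\ t\text{ of order }3&8\\
\mu=4:&(t,t,t),\ t\text{ of order}>3&4\cdot(-4)\\
&(-1,-1,t),\ t\neq\pm1&3\cdot(-2)\\
&(t,t,-1),\ t\text{ of order }4&12\\
\mu=5:&(t,t,t^2),\ t\text{ of order}>4&12\cdot(-6)\\
\mu=6:&(t,t,t'),\ t\neq\pm1,\ t'\notin\{1,t^{\pm1},t^{\pm2}\}&6\cdot16\\
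&(-1,t,-t),\ t^4\neq1&6\cdot(-4)\\
\mu=7:&t_1t_2t_3=1,\text{ with the }t_a\text{ distinct and}\neq\pm1&4\cdot24
\end{array}
\]
For sums, up to permutations and signs, there are $4$ points $(1:1:1)$ and $12$ points $(1:1:2)$. There are also $6$ lines $v_1=v_2$ and $4$ lines $v_1+v_2=v_3$, each with $\chi=-4$ after these points are removed. The entries for $\mu=8$ follow because the rows add up to $-1$ and $0$.

For $n=2$, all quantities depend only on the number of entries of $c$ that equal $2$.
\[
\begin{array}{rrrrrr}
\#\{i:c_i=2\}:&0&1&2&3&4\\
\tau:&1&2&6&38&770\\
\beta:&1&1&2&12&240\\
P:&433&217&114&58&18\\
Q:&9&13&18&21&12
\end{array}
\]
This gives $\Phi=2045-\frac{7845}2-\frac92-4=-1886$. We have $g=8$ and $\Psi=11$. Each of the six matrix types has $M_J=2$, $e_J=g_J=1$, and $\Phi_J=-6$. So the ML degree is $1886-11-6=1869$.

For general $n$, we sum over $c_4$ with the identities
\[
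\sum_{l\geq0}\frac{(l+a)!}{l!}\stir{n}{l+a}(x)_l=\Delta^ax^n,\qquad l\,(x)_l=x\bigl((x)_l-(x-1)_l\bigr),
\]
where $\Delta$ is the forward difference, and we remove the terms with $l=0$. For $\beta$ at $j=0$ we use their derivatives at $x=0$. Inserting the first table gives
\[
-\Phi=2832\cdot7^n-5808\cdot6^n+1672\cdot5^n+2316\cdot4^n-484\cdot3^n-580\cdot2^n+13+13(-1)^n.
\]
For $n\geq3$, only the three types $J=\{i,4\}$ have $e_J\neq0$. They have $M_J=2$ and $e_J=g_J=1$. The $2\times n$ matrices of rank $\leq2$ fill $\PP^{2n-1}$, so $\Phi_J/3=-1-(-1)^n$, and each of these types contributes $-1$. Finally, $\Psi=9$ for $n=3$ and $\Psi=13$ for $n\geq4$.
\end{proof}

\section{Conclusion}

For two classes, the ML degree of a latent class model is a weighted count of regions. The toric arrangements involved depend on roots of unity, which is why the answer can be arithmetic, as in Corollary \ref{cor:binomial}. For any number of classes, in the range of Theorem \ref{thm:modes}, the ML degree and the largest number of modes bound each other polynomially.

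Our exact formula does not extend to three or more classes, where the vanishing of a cell is no longer a binomial condition. We also do not know the best exponent in Theorem \ref{thm:modes}. A natural next step is to compute the ML tables of \cite{GR14} for two classes, since a sampling zero deletes a hypersurface from the toric arrangement and a model zero restricts to one.

\end{document}
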